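\documentclass{amsart}
\usepackage{amssymb}
\newtheoremstyle{paren}{6pt}{6pt}{\itshape}{}{\bfseries}{.}{.5em}{\thmname{#1}\thmnumber{ (#2)}}
\theoremstyle{paren}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{add}[thm]{Addendum}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\conj}{\operatorname{conj}}

\title[Curves on real abelian surfaces]{Curves with the Maximal Number of Ovals\\ on Real Abelian Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the problems of Harnack and Hilbert for the ovals of curves on real abelian surfaces, in all degrees. A nonsingular real curve with self-intersection $2n>0$ has at most $n$ ovals, and this bound is attained for every type of polarization. If it is attained, the ovals are convex, none lies inside another, and they are divided equally among the real components of the surface. We decide which classes on a given surface contain such curves. We show that these curves are parametrized, up to translation, by the areas of their ovals, and that they form one deformation class for each type of polarization.
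\end{abstract}

\maketitle

\section*{Introduction}

By a real abelian surface we mean an abelian surface $A=\C^2/\Lambda$ whose lattice is invariant under complex conjugation. Every abelian surface with an antiholomorphic involution having a fixed point is of this form. The set $\R A$ of fixed points consists of one, two or four flat tori. A curve $C\subset A$ is called real if it is invariant under conjugation. If $C$ is also nonsingular, then $\R C=C\cap\R A$ is a union of disjoint circles. Those which bound disks in $\R A$ are called ovals, and two ovals are nested if one lies in the disk of the other. We only consider curves with $C\circ C=2n>0$. Such a curve is connected, has genus $n+1$, and defines a polarization of some type $(d_1,d_2)$, where $d_1$ divides $d_2$ and $d_1d_2=n$. The type plays the role of the degree of a plane curve.

In 1876 Harnack \cite{H} found the largest number of components of a real plane curve of given degree. The first part of Hilbert's sixteenth problem asks how they can be arranged when their number is largest. In the plane the answer is known through degree seven \cite{V}. Orevkov's work on degree eight \cite{O} left six cases undecided. The same questions have been studied for curves of low degree on quadrics, cubics and other del Pezzo surfaces \cite{DK}, \cite{Ma}. The known answers which cover all degrees use an additional hypothesis. Mikhalkin \cite{M} proved that a maximal curve on a toric surface has a unique topological type if it is in maximal position with respect to the toric boundary. These are the simple Harnack curves; see also \cite{MR}, \cite{L}. Kenyon and Okounkov \cite{KO} showed that, in the plane, they are parametrized by their boundary points and the areas of the holes of their amoebas.

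In this paper we answer both questions for ovals on abelian surfaces. No hypothesis is made apart from the number of ovals. The largest number is $n$, and for each type $(d_1,d_2)$ there is exactly one arrangement of $n$ ovals. We also obtain the finer classifications up to rigid isotopy and up to deformation. Existence depends on the surface through an inequality between two covolumes. In particular a fixed surface carries such curves for only finitely many $n$. The case $n=1$ belongs to the classical theory of real Jacobians of genus two \cite{GH}. We know of no earlier treatment for general $n$.

Two related questions are not answered here. We do not find the largest number of ovals in a class on a fixed surface when that number is less than $n$. Nor do we classify the curves with $n+2$ components. By Theorem (2.1), at least three components of such a curve are not ovals.

The restrictions are obtained by closing up one half of $C$ with the disks bounded by its ovals, and calculating with the homology class of the result. This device is due to Rokhlin \cite{R}, following Arnold \cite{A}. In our situation the closed surface is a torus, and it covers two quotient tori of $A$. The intersection form of $A$ forces one of these coverings to have degree one. The use of a Gauss map which is real only at real points comes from \cite{M}, and the two coverings correspond to the amoeba and coamoeba maps of a toric curve. For the construction we use the relation between holomorphic curves and the equation $\det D^2u=1$. Isolated singularities of this equation were studied by J\"orgens \cite{J} and by G\'alvez, Mart\'\i nez and Mira \cite{GMM}. Its connection with Harnack curves was found by Passare and Rullg\aa rd \cite{PR} and by Kenyon, Okounkov and Sheffield \cite{KOS}.

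Section one describes the homology classes of real curves. The results are stated in section two. In section three we study the Gauss map, and in section four we prove the restrictions. Section five constructs the curves. The classification is completed in section six.

We write points of $\C^2$ as $z=x+iy$ with $x,y\in\R^2$. We let $\conj$ denote conjugation on $\C^2$ or on $A$, and $\circ$ the intersection number. Let $e_1,e_2$ be the standard basis of $\R^2$, and let $J(p_1,p_2)=(p_2,-p_1)$. Areas in $\R A$ are measured by $dx_1\wedge dx_2$.

\section{The classes of real curves}

Consider the lattices
\[
L=\re\Lambda,\qquad N=\{y\in\R^2: 2iy\in\Lambda\}
\]
in $\R^2$. Let $v$ be the covolume of $L$ and $w$ that of $N$. The ratio $v/w$ does not depend on the choice of real linear coordinates. We have $2N\subset\im\Lambda\subset N$. Real and imaginary parts define maps
\[
\re:A\to\R^2/L,\qquad \im:A\to\R^2/\im\Lambda
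\]
with connected fibers. A point $x+iy$ is real in $A$ exactly when $y\in N$. So $\R A$ is the union of the fibers of $\im$ over the finite set $B=N/\im\Lambda$. We let $c$ denote the number of points of $B$, which is the number of components of $\R A$. The exact sequence $0\to 2iN\to\Lambda\to L\to0$ shows that $A$ has volume $4vw$. Since $\R^2/\im\Lambda$ has area $cw$, the total area of $\R A$ is $4v$.

We identify $H_2(A,\R)$ with the second exterior power of the real vector space $\C^2$. The intersection number of two classes is their exterior product divided by the fundamental class $4vw\,e_1\wedge ie_1\wedge e_2\wedge ie_2$. For a real $2\times2$ matrix $S$, put
\[
\sigma_S=v\,(e_1+iSe_1)\wedge(e_2+iSe_2).
\]
Thus $\sigma_S=(l_1+iSl_1)\wedge(l_2+iSl_2)$ for any positive basis $l_1,l_2$ of $L$, and $\conj_*\sigma_S=\sigma_{-S}$. Let
\[
\eta_S=\sigma_S-\sigma_{-S}=2v\,(e_1\wedge iSe_2-e_2\wedge iSe_1).
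\]
The map $S\mapsto\eta_S$ is a linear isomorphism onto the $(-1)$-eigenspace of $\conj_*$. From the last expression one calculates
\begin{equation}\label{square}
\eta_S\circ\eta_S=\frac{2v}{w}\det S,
\end{equation}
\begin{equation}\label{periods}
\int_{\eta_S}dz_1\wedge dz_2=2iv\tr S,\qquad
\int_{\eta_S}(dx_1\wedge dy_1+dx_2\wedge dy_2)=2v\tr(J^{-1}S).
\end{equation}

\begin{lem}\label{class}
The class of a real curve with self-intersection $2n>0$ is $\eta_S$ for a unique $S$. We have $S=JQ$, where $Q$ is symmetric and positive definite, and $\det Q=nw/v$.
\end{lem}

\begin{proof}
Conjugation reverses the orientation of the curve, so its class is some $\eta_S$. The first integral in \eqref{periods} vanishes. Hence $\tr S=0$, which says that $Q=J^{-1}S$ is symmetric. Equation \eqref{square} gives $\det Q=nw/v>0$. The second integral in \eqref{periods} is the area of the curve, so $\tr Q>0$.
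\end{proof}

We will say that such a class $\eta_S$ is \emph{admissible} if
\[
l+iSl\in\Lambda\quad\text{for all } l\in L.
\]
In this case we let $L_1=S^{-1}N$. This lattice contains $L$ with index $(v\det S)/w=n$, and
\begin{equation}\label{lattice}
\Lambda=\{\,l+iS(l+2m): l\in L,\ m\in L_1\}.
\end{equation}

\begin{lem}\label{type}
If an admissible class has type $(d_1,d_2)$, then $L_1/L\cong\Z/d_1\oplus\Z/d_2$, and $c=\gcd(2,d_1)\gcd(2,d_2)$.
\end{lem}

\begin{proof}
Choose a basis $m_1,m_2$ of $L_1$ such that the vectors $l_j=\delta_jm_j$ form a basis of $L$, where $\delta_1,\delta_2$ are positive integers and $\delta_1$ divides $\delta_2$. Put $\lambda_j=l_j+iSl_j$ and $\mu_j=2iSm_j$. Then $\lambda_j-\bar\lambda_j=\delta_j\mu_j$, and
\[
\pm\eta_S=\lambda_1\wedge\lambda_2-\bar\lambda_1\wedge\bar\lambda_2
=\delta_1\,\mu_1\wedge\bar\lambda_2+\delta_2\,\lambda_1\wedge\mu_2 .
\]
By \eqref{lattice} the four vectors on the right form a basis of $\Lambda$. So $\delta_j=d_j$. Also $\im\Lambda=S(L+2L_1)$, and so $c$ is the index of $L+2L_1$ in $L_1$.
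\end{proof}

\section{The classification}

\begin{thm}\label{restr}
Let $C\subset A$ be a nonsingular real curve with $C\circ C=2n>0$. Then $C$ has at most $n$ ovals. If it has $n$ ovals, then all of the following hold:
\begin{enumerate}
\item[(a)] $\R C$ has no other components, and $C-\R C$ is disconnected.
\item[(b)] Every oval is convex, with nowhere vanishing curvature.
\item[(c)] No two ovals are nested.
\item[(d)] Every component of $\R A$ contains exactly $n/c$ ovals.
\end{enumerate}
\end{thm}

A curve with $n$ ovals as above will be called \emph{extremal}. Conditions (a), (c) and (d) determine the isotopy type of $\R C$ in $\R A$.

\begin{add}\label{area}
The class of an extremal curve is admissible. The disks bounded by its ovals have total area $v-nw$. In particular they cover less than a quarter of $\R A$.
\end{add}

Two nonsingular real curves on $A$ are rigidly isotopic if they can be joined by a continuous family of nonsingular real curves on $A$.

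\begin{thm}\label{exist}
Let $\eta$ be the class of a real curve on $A$, with $\eta\circ\eta=2n>0$. Then $\eta$ contains an extremal curve if and only if $\eta$ is admissible and $n<v/w$. Suppose this is so. To each function
\[
a:L_1/L\to(0,\infty)\quad\text{with}\quad \textstyle\sum a=v-nw
\]
there corresponds an extremal curve $C_a$ in the class $\eta$, whose ovals are indexed by $L_1/L$ and enclose the areas given by $a$. Every extremal curve in the class $\eta$ is a translate of some $C_a$ by a vector of $\R^2$. Any two of them are rigidly isotopic.
\end{thm}

\begin{thm}\label{deform}
There are extremal curves of every type $(d_1,d_2)$. Two pairs $(A,C)$ with $C$ extremal can be joined by a continuous family of such pairs if and only if they have the same type. For a pair of type $(d_1,d_2)$, the number of components of $\R A$ is $\gcd(2,d_1)\gcd(2,d_2)$.
\end{thm}

In the last theorem pairs are taken up to isomorphism. We give two examples. Let $Y$ be symmetric and positive definite, let $\Lambda=\Z^2+\tau\Z^2$ with $\im\tau=Y$, and let $\Theta$ be the class of the principal polarization.

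If $\tau=iY$, then $c=4$, $v=1$, $w=(\det Y)/4$, and $\Theta=\eta_S$ for $S=YJ/2$. So $k\Theta$ contains a curve with $k^2$ ovals if and only if $k$ is even and $k^2\det Y<4$.

If $\tau=\frac12\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)+iY$, then $c=1$, $v=1/4$, $w=\det Y$, and $S=2YJ$. Now the condition is that $k$ is odd and $4k^2\det Y<1$. For $k=1$, compare \cite{GH}.

\section{The Gauss map}

Let $C$ be a nonsingular real curve with $C\circ C=2n>0$. The restrictions of $dz_1$ and $dz_2$ to $C$ have no common zero. They are not proportional, since $C$ is not a translate of a subtorus. So the Gauss map
\[
\gamma=dz_2/dz_1:C\to\C P(1)
\]
has degree $\deg K_C=2n$. It commutes with conjugation. On $\R C$ it gives the slope of the tangent line.

\begin{lem}\label{gauss}
$C$ has at most $n$ ovals. If it has $n$ ovals, then their union is $\gamma^{-1}(\R P(1))$, and $\gamma$ has no critical point on them.
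\end{lem}

\begin{proof}
An oval lifts to a smooth simple closed curve in a plane $\R^2+iy$. The tangent vector of this curve makes one full turn, so $\gamma$ maps the oval to $\R P(1)$ with degree $\pm2$. Therefore every point of $\R P(1)$ has at least two preimages on each oval. This gives the bound. If there are $n$ ovals, we have found $2n$ distinct preimages of each real point. They are then all simple, and there are no others.
\end{proof}

\emph{From here to the end of section four, we assume that $C$ is extremal.} Let $C_+$ be the inverse image under $\gamma$ of the closed upper hemisphere, and let $W$ be its interior. By Lemma (\ref{gauss}), $\R C$ is the union of the ovals, and $C-\R C$ is the disjoint union of $W$ and $\conj W$. This proves (a) of Theorem (\ref{restr}). A point of zero curvature would be a critical point of $\gamma$. A simple closed plane curve without such points is convex, so (b) holds as well.

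The surface $C_+$ is homeomorphic to $C/\conj$. Thus it is connected, and $\chi(C_+)=\chi(C)/2=-n$.

\begin{lem}\label{local}
The restrictions of $\re$ and $\im$ to $W$ are local diffeomorphisms, and $dx_1\wedge dx_2=dy_1\wedge dy_2$ on $W$.
\end{lem}

\begin{proof}
A complex line with nonreal slope meets $\R^2$ and $i\R^2$ only at zero. This proves the first assertion. The second is the real part of the equation $dz_1\wedge dz_2=0$.
\end{proof}

\section{Proof of Theorem (2.1) and its Addendum}

Attach a disk to each of the $n$ boundary circles of $C_+$. We obtain a closed connected oriented surface $\Sigma$ of Euler characteristic zero, that is, a torus. Define $f:\Sigma\to A$ to be the inclusion on $C_+$, and to map each added disk homeomorphically onto the disk in $\R A$ bounded by the corresponding oval. If some ovals were nested, $f$ would not be injective. Let $\Sigma'$ be the torus obtained from $\Sigma$ by collapsing each added disk to a point.

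\begin{lem}\label{recover}
$\re\circ f:\Sigma\to\R^2/L$ is a covering.
\end{lem}

\begin{proof}
Since $\Sigma$ is compact, it suffices to show that the map is a local homeomorphism. This is clear inside the added disks, and it holds on $W$ by Lemma (\ref{local}). Near a point of an oval, we may translate and make a real linear change of coordinates so that $C$ is given by $z_2=\varphi(z_1)$, with $\varphi$ real and $\varphi''>0$. As the oval is convex, its disk is given locally by $x_2\ge\varphi(x_1)$. Write $z_1=s+it$. Then $C_+$ is one of the two sides $\pm t\ge0$, and on it $\re$ is the map $(s,t)\mapsto(s,\re\varphi(s+it))$. We have
\[
\frac{\partial}{\partial t}\re\varphi(s+it)=-t\,\bigl(\varphi''(s)+O(t^2)\bigr).
\]
So $\re\varphi(s+it)$ decreases strictly from $\varphi(s)$ as $|t|$ grows from zero. Thus $C_+$ is mapped locally homeomorphically onto the side $x_2\le\varphi(x_1)$, opposite to the disk.
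\end{proof}

\begin{lem}\label{imcover}
$\im\circ f$ induces a covering $\Sigma'\to\R^2/\im\Lambda$ of degree $n/c$. The inverse image of $B$ is the set of collapsed disks.
\end{lem}

\begin{proof}
The map $\im$ sends each disk to a point of $B$. It sends no point of $W$ to $B$, as $W$ has no real points. Hence $W\to(\R^2/\im\Lambda)-B$ is a proper local diffeomorphism, and so it is a covering of some degree $e$. Comparing Euler characteristics gives $n=ec$.

The inverse image of a small punctured disk about a point of $B$ has at most $e$ components, and they correspond to the ovals lying over that point. There are $ec$ ovals in all. So there are exactly $e$ components over each point of $B$, and each is mapped with degree one. The covering therefore extends over the punctures without branching.
\end{proof}

Lemma (\ref{imcover}) proves (d).

\begin{prop}\label{degreeone}
$\re\circ f$ is a homeomorphism. If $[C]=\eta_S$, then the image of $f_*:H_1(\Sigma)\to\Lambda$ is $\{l+iSl: l\in L\}$ or its conjugate.
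\end{prop}

\begin{proof}
Let $k$ be the number of sheets of the covering in Lemma (\ref{recover}). Then $\re$ maps the image of $f_*$ isomorphically to a sublattice $L_0\subset L$ of index $k$. So this image is $\{l+iS_0l: l\in L_0\}$ for some matrix $S_0$, and $f_*[\Sigma]=\pm k\sigma_{S_0}$. By Lemma (\ref{imcover}), $S_0L_0$ has index $n/c$ in $\im\Lambda$. Comparing covolumes, we get
\begin{equation}\label{first}
kv\,|\det S_0|=nw.
\end{equation}
Conjugation fixes the added disks pointwise, and it takes $C_+$ to the other half of $C$ with the opposite orientation. Therefore
\[
[C]=f_*[\Sigma]-\conj_*f_*[\Sigma]=\pm k\,\eta_{S_0}.
\]
So $S=\pm kS_0$, and \eqref{square} gives
\begin{equation}\label{second}
k^2v\det S_0=nw.
\end{equation}
Equations \eqref{first} and \eqref{second} imply that $k=1$.
\end{proof}

In particular $f$ is injective. So the disks bounded by the ovals are disjoint. This is (c), and Theorem (\ref{restr}) is proved.

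\begin{proof}[Proof of Addendum {\rm(\ref{area})}]
Admissibility follows from Proposition (\ref{degreeone}), since $\Lambda$ is invariant under conjugation. By Lemmas (\ref{local}) and (\ref{imcover}), the area of $\re(W)$ is $(n/c)\,cw=nw$. The disks fill the rest of the torus $\R^2/L$, whose area is $v$.
\end{proof}

\section{Curves from convex functions}

In this section we start from the following data: lattices $L\subset L_1$ in $\R^2$ with index $n$, where $L$ has covolume $v$; a symmetric positive definite matrix $Q$ with $\det Q<1$; and a function
\[
a:L_1/L\to(0,\infty)\quad\text{with}\quad \textstyle\sum a=v(1-\det Q).
\]
Put $S=JQ$ and define $\Lambda$ by \eqref{lattice}. This lattice is invariant under conjugation. It has $\re\Lambda=L$ and $N=SL_1$, so that $nw=v\det Q$. Equations \eqref{square} and \eqref{periods} hold on the complex torus $A=\C^2/\Lambda$, and they give $\eta_S\circ\eta_S=2n$. We let
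\[
P=QL_1=J^{-1}N,\qquad \Pi=QL,\qquad \Omega=\R^2-P.
\]

For a convex function $u$ on $\R^2$, let $\partial u(p)$ be the set of slopes of its supporting planes at $p$. This is the convex hull of the limits of $\nabla u$ at $p$ \cite[Theorem 25.6]{Ro}. The Monge--Amp\`ere measure of $u$ assigns to a Borel set $E$ the area of $\partial u(E)$. We will use the following known results.
\begin{enumerate}
\item[(A)] Let $T$ be a flat torus and $\nu$ a positive Borel measure on $T$ whose mass is the area of $T$. There is a $(d^2/2)$-concave function $\psi$ on $T$ such that $x\mapsto\exp_x(-\operatorname{grad}\psi)$ carries the area measure to $\nu$. Up to a null set, only one map of this form does so \cite{Mc}.
\item[(B)] A convex function of two variables whose Monge--Amp\`ere measure is Lebesgue measure on an open set is smooth there, and satisfies $\det D^2u=1$ \cite[Chapters 2 and 3]{F}.
\item[(C)] Locally uniform convergence of convex functions implies weak convergence of their Monge--Amp\`ere measures \cite[Chapter 2]{F}.
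\end{enumerate}

Let $\mu$ be the sum of Lebesgue measure and of point masses $a(m)$ at the points $Qm$, for $m\in L_1$. It is $\Pi$-periodic, and its mass on a fundamental domain is $v\det Q+\sum a=v$.

\begin{lem}\label{ma}
There is a convex function $u$, unique up to a constant, such that $u(p)-\frac12\langle Q^{-1}p,p\rangle$ is $\Pi$-periodic and the Monge--Amp\`ere measure of $u$ is $\mu$.
\end{lem}

\begin{proof}
Give $\R^2/L$ the metric $\langle Qx,x\rangle$. A function $\psi$ on this torus is $(d^2/2)$-concave exactly when $u^*(x)=\frac12\langle Qx,x\rangle-\psi(x)$ is convex on $\R^2$. The map in (A) then lifts to $Q^{-1}\nabla u^*$. So there is one such $u^*$, up to a constant, for which $\nabla u^*$ carries Lebesgue measure to $\mu$. The Legendre transform $u^*\mapsto u$ is a bijection from these convex functions to the convex functions with the periodicity in the statement. The set $\partial u(E)$ agrees with $(\nabla u^*)^{-1}(E)$ up to a null set. The lemma follows.
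\end{proof}

By (B), $u$ is smooth on $\Omega$. Define $z:\Omega\to\C^2$ by
\begin{equation}\label{graph}
z(p)=\nabla u(p)+iJp.
\end{equation}
On any surface $x=G(p)$, $y=Jp$, we have
\begin{equation}\label{form}
dz_1\wedge dz_2=(\det DG-1)\,dp_1\wedge dp_2+i\,(dp_1\wedge dx_1+dp_2\wedge dx_2).
\end{equation}
For $G=\nabla u$ this form vanishes. So the tangent planes of \eqref{graph} are complex lines, and we give $\Omega$ the complex structure which makes $z$ holomorphic. Since
\begin{equation}\label{shift}
z(p+Ql)=z(p)+l+iSl\qquad(l\in L),
\end{equation}
we obtain a holomorphic map $\Omega/\Pi\to A$. Its source is a torus with $n$ points deleted. Its image misses $\R A$, because $Jp\notin N$ for $p\in\Omega$.

For $p=Qm\in P$, let $K_p=\partial u(p)$. This is a compact convex set of area $a(m)>0$, and $K_{p+Ql}=K_p+l$.

\begin{lem}\label{facets}
The sets $K_p$, for $p\in P$, are disjoint. If $x_0$ is interior to $K_p$, then $\nabla u$ is bounded away from $x_0$, and it winds once about $x_0$ along a small circle centered at $p$.
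\end{lem}

\begin{proof}
If $K_p$ met $K_q$ with $q\ne p$, then $u$ would be affine on the segment from $p$ to $q$. This contradicts $\det D^2u=1$ on $\Omega$. Now suppose $K_p$ contains the disk of radius $\delta$ about $x_0$. By convexity, $\langle\nabla u(q)-x,q-p\rangle\ge0$ for all $x\in K_p$ and $q\in\Omega$. Hence
\[
\langle\nabla u(q)-x_0,\,q-p\rangle\ge\delta\,|q-p|.
\]
This gives both remaining assertions.
\end{proof}

\begin{lem}\label{double}
$\Omega/\Pi$ is the interior of a compact Riemann surface with $n$ boundary circles $O_p$, for $p\in P/\Pi$. The map $z$ extends to a holomorphic map $h:\tilde C\to A$ on the double $\tilde C$ of this surface. It commutes with conjugation, and $h^{-1}(\R A)$ is the union of the $O_p$.
\end{lem}

\begin{proof}
The end of $\Omega$ at $p\in P$ has a neighborhood which is conformally either a punctured disk, or an annulus $1<|\zeta|<r$ with the end at $|\zeta|=1$. The map $z$ is bounded there. In the first case $z$ would have a limit at $p$, and $K_p$ would be a point. So the second case holds. The imaginary part of $z-iJp$ tends to zero as $|\zeta|\to1$. By the Schwarz reflection principle, $z$ extends across the unit circle, with
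\[
z(1/\bar\zeta)=\overline{z(\zeta)}+2iJp.
\]
As $2iJp\in\Lambda$, this extension agrees in $A$ with the conjugate of $z$ on the other half of the double.
\end{proof}

\begin{prop}\label{construct}
$C_a=h(\tilde C)$ is an extremal curve in the class $\eta_S$. Its ovals are the images of the boundaries of the sets $K_p+iJp$.
\end{prop}

\begin{proof}
We first show that $h$ is birational onto its image. Let $\hat C$ be the normalization of $C_a$, and let $\phi:\tilde C\to\hat C$ be the induced map, of degree $d$. It commutes with conjugation, and by Lemma (\ref{double}) only real points are sent to real points. So $\phi$ is unramified over the real part of $\hat C$. Let $O$ be the real component of $\hat C$ containing $\phi(O_p)$. Then $\phi^{-1}(O)\to O$ is a covering with $d$ sheets.

The real parts of the points of $h(O_q)$ lie in the image of $K_q$ in $\R^2/L$. By Lemma (\ref{facets}) these images are disjoint for distinct $q\in P/\Pi$. Hence $\phi^{-1}(O)=O_p$. So the closed curve traced by $\re z$ on $O_p$ is a $d$-fold iterate of a closed curve in $\R^2$. By Lemma (\ref{facets}) it has winding number $\pm1$ about an interior point of $K_p$. Thus $d=1$.

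Now cap each circle $O_p$ by a disk in $K_p+iJp$. We obtain a map of a torus to $A$, and by \eqref{shift} its class is $\pm\sigma_S$. As in Proposition (\ref{degreeone}), it follows that $[C_a]=\pm\eta_S$. The sign is plus by \eqref{periods}, since $C_a$ has positive area. Therefore $C_a\circ C_a=2n$. In particular $A$ is an abelian surface, and $C_a$ has arithmetic genus $n+1$. Its normalization $\tilde C$ has Euler characteristic $-2n$, and so also has genus $n+1$. It follows that $C_a$ is nonsingular and $h$ is an embedding.

The real part of $C_a$ consists of the $n$ circles $h(O_p)$. By Lemma (\ref{facets}), $h(O_p)$ lies on the image of the boundary of $K_p+iJp$. Being an embedded circle, it is all of this boundary.
\end{proof}

\begin{lem}\label{cont}
For fixed $L$ and $L_1$, the curve $C_a$ depends continuously on $(Q,a)$.
\end{lem}

\begin{proof}
Let $(Q_j,a_j)\to(Q,a)$, and normalize the corresponding functions by $u_j(0)=u(0)=0$. The periodic parts of the $u_j$ are uniformly semiconvex, and hence uniformly Lipschitz. By (C) and the uniqueness in Lemma (\ref{ma}), every convergent subsequence has limit $u$. So $u_j\to u$ locally uniformly. Consequently any limit of points $x_j\in\partial u_j(p_j)$, with $p_j\to p$, belongs to $\partial u(p)$. It follows that all limit points of the curves $C_{a_j}$ lie in $C_a\cup\R A$.

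By \eqref{periods} these curves have areas $2v\tr Q_j$. Apply Bishop's compactness theorem \cite{Ch} to their inverse images in $\C^2$. Every subsequence has a further subsequence converging to an effective divisor on $A$ of area $2v\tr Q$. As $\R A$ contains no complex curve, this divisor is a multiple of $C_a$. Its area shows that it is $C_a$.
\end{proof}

\section{Proof of Theorems (2.3) and (2.4)}

\begin{prop}\label{converse}
Let $C$ be an extremal curve in the class $\eta_S$, and let $Q$ and $L_1$ be as in section one. Then $C$ is a translate of some $C_a$ by a vector of $\R^2$.
\end{prop}

\begin{proof}
By Addendum (\ref{area}), $\Lambda$ is given by \eqref{lattice} and $\det Q=nw/v<1$. So we may use the notation of section five. Replacing $f$ by $\conj\circ f$ if necessary, we may assume that the image of $f_*$ is $\{l+iSl: l\in L\}$.

Lift $f$ to a map from the universal cover of $\Sigma$ to $\C^2$. By Lemma (\ref{imcover}), its imaginary part becomes a homeomorphism onto $\R^2$ once the disks are collapsed, and the collapsed disks correspond to the points of $N$. So, using Lemma (\ref{local}), the lift of $W$ is a surface
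\[
x=G(p),\qquad y=Jp\qquad(p\in\Omega).
\]
Here $G$ is smooth and $G(p+Ql)=G(p)+l$. Also $G$ is bounded near each point of $P$, and its limits there form the real part of a lifted oval.

By \eqref{form}, $\det DG=1$ and the form $\langle G,dp\rangle$ is closed. Its periods about the points of $P$ vanish because $G$ is bounded near them. So $G=\nabla u$, where $u$ extends to a locally Lipschitz function on $\R^2$. The Hessian of $u$ is definite, with constant sign on the connected set $\Omega$. Thus $u$ or $-u$ is convex on every line which misses $P$, and so by continuity on every line. Since
\[
\langle G(p+Ql)-G(p),\,Ql\rangle=\langle l,Ql\rangle>0\qquad(l\ne0),
\]
it is $u$ which is convex.

For $p=Qm\in P$, the set $\partial u(p)$ is the convex hull of the corresponding oval, that is, its disk. Let $a(m)$ be the area of this disk. Then $\sum a=v(1-\det Q)$ by Addendum (\ref{area}), and the Monge--Amp\`ere measure of $u$ is $\mu$. The function $u(p)-\frac12\langle Q^{-1}p,p\rangle$ has periodic gradient. So it is the sum of a periodic function and a linear function $\langle t,p\rangle$. By the uniqueness in Lemma (\ref{ma}), $u-\langle t,p\rangle$ is the function used to define $C_a$. Hence $C=C_a+t$.
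\end{proof}

\begin{proof}[Proof of Theorem {\rm(\ref{exist})}]
The two conditions are necessary by Addendum (\ref{area}). Suppose they hold. By Lemma (\ref{class}), $\eta=\eta_S$ with $S=JQ$, where $Q$ is positive definite and $v(1-\det Q)=v-nw>0$. By admissibility $\Lambda$ has the form \eqref{lattice}. So Proposition (\ref{construct}) provides the curves $C_a$. By Proposition (\ref{converse}) their real translates are all the extremal curves in $\eta$. The pairs $(a,t)$ range over the product of an open simplex with $\R^2$. This set is connected, and Lemma (\ref{cont}) gives the rigid isotopies.
\end{proof}

\begin{proof}[Proof of Theorem {\rm(\ref{deform})}]
Given a type, let $L_1=\Z^2$ and $L=d_1\Z\oplus d_2\Z$. For any $(Q,a)$ as in section five, Proposition (\ref{construct}) gives an extremal curve. It has type $(d_1,d_2)$ by Lemma (\ref{type}).

Conversely, let $(A,C)$ be any pair of this type with $C$ extremal. By Lemma (\ref{type}) we may choose real linear coordinates in which $L$ and $L_1$ are these two lattices. By Proposition (\ref{converse}) the pair is then isomorphic to one of those just constructed. The positive definite matrices with determinant less than one form a connected set, and for each of them the functions $a$ form an open simplex. So by Lemma (\ref{cont}) all these pairs lie in one connected family. The type is constant in a continuous family. The number of components of $\R A$ is given by Lemma (\ref{type}).
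\end{proof}

\end{document}
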